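\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Polytopal realizations of dilogarithm identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Fomin and Zelevinsky \cite{FZ} found the cluster complex of a finite root
system while studying its $Y$-system, and with Chapoton \cite{CFZ} they showed
that this complex is dual to a simple polytope, the generalized
associahedron. The same $Y$-system carries an identity for the Rogers
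dilogarithm \cite{Ch}, with one term for each facet of the polytope and with
the dimension as its constant. We prove that the existence of the polytope
does not depend on a root system. \emph{Every} dilogarithm identity obtained by
adding five-term relations and cancelling complementary terms has a
compatibility degree, a cluster complex, and a simple convex polytope
realizing that complex. The polytope is given by explicit inequalities
(Theorems~\ref{th:polytope}--\ref{th:equations}).

The link between identities and complexes is a system of equations
$u_i+\prod_j u_j^{a_{ij}}=1$, in which $a_{ij}$ vanishes when $i$ and $j$ are
compatible. For root systems these \emph{$u$-equations} are due to
Arkani-Hamed, He, Lam and Thomas \cite{AHLT,AHL}. Systems of this form whose
solution sets are stratified like simple polytopes are called \emph{binary
geometries} \cite[Definition~2.1]{Lam}. They are a natural general setting for
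the theorem of \cite{CFZ}, and one would like to know whether a convex
polytope is always present. The families studied in \cite{AHL,AFPST,BTT,BG}
come with a toric variety, and so with a polytope. Our construction does not use toric
geometry. It produces, for instance, the dodecahedron, which is not the
polytope of any smooth projective toric variety.

The polytopes obtained include the generalized associahedra of types $A$, $B$,
$C$, $D$ and~$E$, all the $2$-truncated cubes of Buchstaber and Volodin
\cite{BV}, and polytopes attached to maximal green sequences of acyclic quivers
of any representation type (Theorem~\ref{th:quivers}). We do not settle the question for
arbitrary binary geometries: the method needs a derivation from the five-term
relation in which no five-term relation is subtracted. For a root system we
recover the combinatorial type of the polytope of \cite{CFZ}, but not its
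normal fan.

Two ideas are borrowed. Weights that grow geometrically along an ordering were
used by Bayer, Peeva and Sturmfels \cite{BPS} to realize the complexes of Scarf
\cite{Sc} by convex polyhedra. The treatment of the pentagon identity as a local move,
which trades two terms for three, follows Keller \cite{Ke} and Ekholm,
Kucharski and Longhi \cite{EKL}.

Definitions, statements and examples occupy Section~\ref{sec:main}.
Section~\ref{sec:plan} derives the existence of the polytope from
Lemmas~\ref{lem:tight} and~\ref{lem:point}, whose proofs follow in
Sections~\ref{sec:tight} and~\ref{sec:point}. The last two sections deal with
the equations and with quivers.

\section{Main results}
\label{sec:main}

A \emph{pentagon} is a set of five \emph{ports} indexed by $\ZZ/5$. Two ports
of the same pentagon \emph{cross} if their indices differ by $\pm2$. One may
think of the ports as the five almost positive roots of type $A_2$, and of
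crossing as incompatibility.

A \emph{network} $\cN$ consists of a finite nonempty family of disjoint
pentagons and a family of disjoint pairs of ports $\{h,\bar h\}$, called
\emph{seams}. A port that lies in no seam is \emph{free}. We write $I$ for the
set of free ports and put
\[
n=n(\cN)=2\cdot\#\{\text{pentagons}\}-\#\{\text{seams}\}.
\]
A \emph{solution} of $\cN$ assigns a number $u_h$ to each port so that
\begin{align}
\label{eq:pentagon}
u_h+u_k u_{k'}&=1 &&\text{if $k,k'$ are the two ports that cross $h$,}\\
\label{eq:seam}
u_h+u_{\bar h}&=1 &&\text{if $\{h,\bar h\}$ is a seam.}
\end{align}
The solution is \emph{positive} if all $u_h$ lie in the open interval $(0,1)$.

Let $L$ be the Rogers dilogarithm, normalized by $L(1)=1$. It satisfies
$L(x)+L(1-x)=1$. Its five-term relation says that $\sum_h L(1-u_h)=2$ for any
five numbers in $(0,1)$ subject to \eqref{eq:pentagon}. Adding these relations
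over the pentagons and cancelling along the seams, we find that every positive
solution satisfies
\begin{equation}
\label{eq:dilog}
\sum_{i\in I}L(1-u_i)=n .
\end{equation}
A network with a positive solution is thus the record of a derivation of a
dilogarithm identity in which five-term relations are added and never
subtracted. The identity may be numerical or functional.

A \emph{trail} from $h_1$ to $k_r$ is a sequence of ports
\[
(h_1,k_1,h_2,k_2,\dots,h_r,k_r),\qquad r\geq 1,
\]
in which $h_s$ crosses $k_s$ for all $s$, and $\{k_s,h_{s+1}\}$ is a seam for
$s<r$. The network is \emph{acyclic} if it has finitely many trails. This does
not prevent the graph of pentagons and seams from having cycles. We shall see
that the acyclic networks are those with a positive solution.

Let $\cN$ be acyclic. For $i,j\in I$, define the \emph{compatibility degree}
\[
(i\|j)=\text{the number of trails from $i$ to $j$}.
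\]
Trails can be reversed, so $(i\|j)=(j\|i)$. The \emph{cluster complex} of $\cN$
is
\[
\Delta(\cN)=\{S\subseteq I:\ (i\|j)=0\text{ for all }i,j\in S\}.
\]
The case $i=j$ is included, so a free port with $(i\|i)>0$ is not a vertex of
$\Delta(\cN)$.

We say that a simple polytope \emph{realizes} a simplicial complex if the
boundary complex of its polar is isomorphic to that complex.

\begin{theorem}
\label{th:polytope}
For every acyclic network $\cN$, the complex $\Delta(\cN)$ is realized by a
simple convex polytope of dimension $n(\cN)$.
\end{theorem}

The polytope is built from one combinatorial choice. A \emph{state} of $\cN$ is
a set of ports $Z$ that contains exactly one port of each seam, and exactly two
ports of each pentagon, these two not crossing. A state contains exactly $n$
free ports.

Fix a state $Z$ and let $F=Z\cap I$. Call the ports in $Z$ \emph{inputs} and
the others \emph{outputs}. In each pentagon we name the inputs $a,b$ and the
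outputs $a',b',m$, so that the five crossing pairs are
\begin{equation}
\label{eq:crossings}
\{a,a'\},\quad \{a,m\},\quad \{b,b'\},\quad \{b,m\},\quad \{a',b'\}.
\end{equation}
An input $h$ \emph{feeds} a non-free input $g$ if $h$ crosses $\bar g$. A chain
of inputs, each feeding the next, gives a trail. So in an acyclic network this
relation has no cycles, and the following rules define an affine function
$\ell_h$ of $z=(z_f)\in\RR^F$ for every port~$h$:
\begin{equation}
\label{eq:ell}
\begin{aligned}
&\ell_f=z_f &&\text{for $f\in F$;}\\
&\ell_{a'}=\ell_a,\quad \ell_{b'}=\ell_b,\quad \ell_m=\ell_a+\ell_b-1
   &&\text{in each pentagon;}\\
&\ell_{\bar k}=4\,\ell_k &&\text{for each non-free output $k$.}
\end{aligned}
\end{equation}
Theorem~\ref{th:polytope} is contained in the next statement.

\begin{theorem}
\label{th:explicit}
Every acyclic network $\cN$ has a state. For any state $Z$, the inequalities
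\begin{equation}
\label{eq:inequalities}
z_f\leq 2\quad(f\in F),\qquad\qquad \ell_k(z)\geq 0\quad(k\in I- F)
\end{equation}
define a simple $n$-dimensional polytope $P\subset\RR^F$ that realizes
$\Delta(\cN)$. The map $Z'\mapsto Z'\cap I$ is a bijection from the states of
$\cN$ to the maximal faces of $\Delta(\cN)$.
\end{theorem}

The complex $\Delta(\cN)$ is related to the identity \eqref{eq:dilog} in the
same way as the cluster complex of a root system is related to its $Y$-system.

\begin{theorem}
\label{th:equations}
A network has a positive solution if and only if it is acyclic. In that case:
\begin{enumerate}
\item Every solution satisfies the $u$-equations
\begin{equation}
\label{eq:u}
u_i+\prod_{j\in I}u_j^{(i\|j)}=1\qquad(i\in I).
\end{equation}
\item Let $F$ be a maximal face of $\Delta(\cN)$. Near the point whose
coordinates are $0$ on $F$ and $1$ on $I-F$, the solutions of \eqref{eq:u} form
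an $n$-dimensional manifold with coordinates $(u_f)_{f\in F}$. Those with all
$u_f>0$ extend to positive solutions of $\cN$, and so satisfy
\eqref{eq:dilog}.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:binary}
Let $(a_{ij})_{i,j\in I}$ be a matrix of nonnegative integers, for example the
exponent matrix of a binary geometry. Suppose that the equations
$u_i+\prod_j u_j^{a_{ij}}=1$ have a solution in $(0,1)^I$ whose coordinates are
multiplicatively independent and are the free values of a positive solution of
some network. Then the complex of all $S\subseteq I$ with $a_{ij}=0$ for
$i,j\in S$ is realized by a simple polytope of dimension $\sum_i L(1-u_i)$.
\end{corollary}

Indeed, comparison with \eqref{eq:u} gives $a_{ij}=(i\|j)$, and
Theorem~\ref{th:polytope} applies.

\begin{example}
For a single pentagon without seams, \eqref{eq:inequalities} reads
\[
0\leq z_1\leq 2,\qquad 0\leq z_2\leq 2,\qquad z_1+z_2\geq 1 .
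\]
This is the associahedron of type $A_2$. If instead the ports $1$ and $2$ form a
seam, then $n=1$, $(3\|3)=(5\|5)=0$, $(3\|5)>0$ and $(4\|4)>0$. The polytope is
a segment.
\end{example}

\begin{example}
\label{ex:truncation}
A disjoint union of networks gives the product of their polytopes. Next, let
$\{i,j\}$ be an edge of $\Delta(\cN)$. Add a pentagon, labeled as in
\eqref{eq:crossings}, together with the seams $\{i,a\}$ and $\{j,b\}$. No trail
of $\cN$ has both ends in $\{i,j\}$, so the new network is acyclic. In it, $a'$
and $b'$ take the places of $i$ and $j$ but are incompatible with each other.
The port $m$ is compatible with $a'$, with $b'$, and with those old ports that
were compatible with both $i$ and $j$. Thus the edge $\{i,j\}$ has been
subdivided; dually, a face of codimension two has been cut off. Hence every
$2$-truncated cube comes from a network. By \cite{BV}, this covers all graph
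associahedra, and in particular the associahedra and cyclohedra.
\end{example}

When the pentagons can be added one at a time as in
Example~\ref{ex:truncation}, polytopality is evident. In general they cannot
be, as the next example shows.

\begin{example}
Take six pentagons $s_k,t_k$ with $k\in\ZZ/3$, labeled as in
\eqref{eq:crossings}, and the nine seams
\[
\{a'(s_k),b(s_{k+1})\},\qquad \{m(s_k),a(t_k)\},\qquad
\{a'(t_k),b(t_{k+1})\}.
\]
This network is acyclic and has $n=3$. Its twelve free ports are $f_k=a(s_k)$,
$c_k=b'(s_{k+1})$, $e_k=b'(t_{k+1})$ and $g_k=m(t_k)$. Following the trails, we
obtain:
\[
\begin{array}{c|l}
\text{port}&\text{incompatible ports}\\ \hline
f_k& c_k,\ e_k,\ e_{k+1},\ g_0,\ g_1,\ g_2\\
c_k& f_k,\ c_{k-1},\ c_{k+1},\ e_{k-1},\ g_{k-1},\ g_k\\
e_k& f_{k-1},\ f_k,\ c_{k+1},\ e_{k-1},\ e_{k+1},\ g_{k-1}\\
g_k& f_0,\ f_1,\ f_2,\ c_k,\ c_{k+1},\ e_{k+1}
\end{array}
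\]
Each of the twelve facets therefore meets five others, and the polytope
\[
0\leq z_k\leq 2,\qquad z_k+4z_{k-1}\geq 1,\qquad
4z_k+32z_{k-1}+64z_{k-2}\geq 21
\]
is a dodecahedron. It realizes a twelve-term dilogarithm identity in three
variables. By a theorem of Delaunay (see \cite{Ay}), no smooth projective toric
variety has a dodecahedron as its polytope.
\end{example}

We turn to cluster algebras. Let $Q$ be an acyclic quiver with $n$ vertices,
and consider its $Y$-pattern \cite{FZ4} with positive real initial values. Each
oriented edge $e$ of the exchange graph carries the variable $y_e$ that is
mutated along it, and reversing $e$ inverts $y_e$. Put $u_e=1/(1+y_e)$. The
edge is \emph{green} if the $c$-vector of $y_e$ is positive. A \emph{maximal
green sequence} is a path of green edges from the initial seed to a seed that
no green edge leaves \cite{Ke}. Since $Q$ is acyclic, there is such a path
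$\mathbf s$ of length~$n$.

Two moves produce further maximal green sequences. A \emph{commutation}
interchanges consecutive mutations at two vertices that are not joined by an
arrow. An \emph{expansion} replaces two consecutive sides of a pentagonal face
of the exchange graph by the other three sides, when these too form a green
path.

\begin{theorem}
\label{th:quivers}
Let $\mathbf g$ be obtained from $\mathbf s$ by commutations and expansions,
and assume that each step of $\mathbf s$ is removed by one of the expansions.
Then the functions $u_e$ $(e\in\mathbf g)$ and $1-u_e$ $(e\in\mathbf s)$ are the
free values of a positive solution of a network $\cN$ with $n(\cN)=n$. In
particular, they satisfy $u$-equations whose complex is realized by a simple
$n$-polytope.

If $Q$ is a bipartite Dynkin quiver of type $A$, $D$ or $E$, and $n\geq2$, then
$\mathbf g$ can be chosen so that $\Delta(\cN)$ is the cluster complex of the
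root system of $Q$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:equations}(2) is a local statement. We do not claim that the
whole solution set of \eqref{eq:u} is irreducible, which the definition of a
binary geometry would require.
\end{remark}

\section{Proof of Theorem~\ref{th:explicit} (overall plan)}
\label{sec:plan}

Throughout this section $\cN$ is acyclic. Until Section~\ref{sec:existence} we
assume that it has a state, and we fix one, $Z$. The two lemmas of
Section~\ref{sec:faces} are proved in Sections~\ref{sec:tight}
and~\ref{sec:point} under the same assumption.

\subsection{Active ports}

Let $S\subseteq I$. The set of \emph{active} ports for $S$ is the smallest set
with the following properties:
\begin{itemize}
\item every output in $S$ is active;
\item every input that crosses an active output is active;
\item if a non-free input $h$ is active, then so is the output $\bar h$.
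\end{itemize}
By minimality, an input is active only if it crosses an active output, a free
output is active only if it lies in $S$, and the two ports of a seam are both
active or both inactive.

\begin{lemma}
\label{lem:active}
A set $S\subseteq I$ belongs to $\Delta(\cN)$ if and only if
\begin{itemize}
\item[\rm(a)] no input in $S$ is active, and
\item[\rm(b)] there is no pentagon in which both $a'$ and $b'$ are active.
\end{itemize}
\end{lemma}

\begin{proof}
Call a trail \emph{descending} if all its ports $h_s$ are inputs. Two inputs
never cross, so all the ports $k_s$ of such a trail are outputs. An input is
active if and only if some descending trail leads from it to an element of
$S$. Hence (a) fails exactly when a descending trail has both ends in $S$.

Consider any trail. If $h_s$ is an input, then $k_s$ is an output and $h_{s+1}$
is again an input. So the trail is descending from the first such index $s$
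on. By \eqref{eq:crossings}, there are three possibilities. The trail is
descending; or its reverse is descending; or it consists of the reverse of a
descending trail, a pair $\{h_t,k_t\}=\{a',b'\}$, and a descending trail, where
the first and last parts may be empty. A trail of the third kind with both ends
in $S$ exists exactly when (b) fails.
\end{proof}

\subsection{The faces of $P$}
\label{sec:faces}

The inequalities \eqref{eq:inequalities} are indexed by $I$. For $z\in P$, let
$T(z)\subseteq I$ be the set of those that hold with equality at $z$.

\begin{lemma}
\label{lem:tight}
If $z\in P$, then $\ell_h(z)\geq0$ for all ports $h$, and
$T(z)\in\Delta(\cN)$.
\end{lemma}

\begin{lemma}
\label{lem:point}
For each $S\in\Delta(\cN)$ there is a point $z\in P$ with $T(z)=S$. If $m$ is
the only active output of some pentagon, then there are infinitely many such
points.
\end{lemma}

By Lemma~\ref{lem:tight}, $P$ lies in the cube $[0,2]^F$. By
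Lemma~\ref{lem:point} with $S=\emptyset$, it has an interior point. So $P$ is a
polytope of dimension $|F|=n$. Send each nonempty face of $P$ to the set $T(z)$,
where $z$ is a point of its relative interior. The two lemmas show that this is
an anti-isomorphism from the poset of nonempty faces of $P$ onto $\Delta(\cN)$.
Since $\Delta(\cN)$ is a simplicial complex, $P$ is simple and realizes it. In
particular, all maximal faces of $\Delta(\cN)$ have $n$ elements.

\subsection{Vertices and states}
\label{sec:vertices}

Let $Z'$ be any state. If a port $h_s$ of a trail lies in $Z'$, then
$k_s\notin Z'$ and $h_{s+1}\in Z'$. Hence no trail has both ends in $Z'$, and
$Z'\cap I$ is a face of $\Delta(\cN)$. It is maximal because it has $n$
elements. With respect to $Z'$, every output crosses an input, so every
non-free input is fed by another input. As feeding has no cycles, $Z'$ is the
set of ports $h_s$ of the trails that start in $Z'\cap I$. Thus $Z'\cap I$
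determines $Z'$.

Conversely, let $S$ be a maximal face. Only one point of $P$, a vertex, has
$T(z)=S$. By Lemmas~\ref{lem:active} and~\ref{lem:point}, the set of active
outputs of each pentagon is one of
\[
\emptyset,\qquad\{a'\},\qquad\{b'\},\qquad\{a',m\},\qquad\{b',m\}.
\]
Let $Z'$ consist of the active outputs and the inactive inputs. In these five
cases it meets the pentagon in
\[
\{a,b\},\qquad\{a',b\},\qquad\{b',a\},\qquad\{a',m\},\qquad\{b',m\},
\]
respectively, and none of these pairs is crossing. Also, $Z'$ contains exactly
one port of each seam. So $Z'$ is a state. It contains $S$ by
Lemma~\ref{lem:active}(a), and $Z'\cap I=S$ because both sets have $n$
elements.

\subsection{Existence of a state}
\label{sec:existence}

We have proved Theorem~\ref{th:explicit} for acyclic networks that have a
state. We now show that all of them do, by induction on the number of seams.
The case without seams is clear.

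Let $\{h,k\}$ be a seam of $\cN$, and let $\cN'$ be the network in which this
seam is deleted, so that $h$ and $k$ are free. Every trail of $\cN'$ is a trail
of $\cN$. Hence $\cN'$ is acyclic, and by induction the whole of
Theorem~\ref{th:explicit} holds for it. Let $P'$ be its polytope.

If $\cN'$ had both a trail from $h$ to $h$ and a trail from $k$ to $k$, we could
join copies of them alternately through the seam and obtain infinitely many
trails in $\cN$. So we may assume that $(h\|h)=0$ in $\cN'$. Then $h$ indexes a
facet of $P'$, and $k$ indexes a different facet or none. Therefore some
maximal face of $\Delta(\cN')$ contains $h$ and not $k$. By
Section~\ref{sec:vertices}, $\cN'$ has a state that contains $h$ and not $k$.
This is a state of $\cN$.
\qed

\section{Proof of Lemma~\ref{lem:tight}}
\label{sec:tight}

Let $z\in P$, and write $\ell_h$ for $\ell_h(z)$. Consider an input, which we
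may take to be $a$. We have $\ell_a=\ell_{a'}$. If $a'$ is free, this number is
nonnegative by \eqref{eq:inequalities}. Otherwise it equals $\ell_g/4$ for an
input $g$ fed by $a$. Since feeding has no cycles, it follows that
$\ell_h\geq0$ for every input $h$. The same then holds for every output, by
\eqref{eq:inequalities} or by the last rule in \eqref{eq:ell}.

Now let $S=T(z)$. We claim that
\begin{equation}
\label{eq:small}
\ell_k\leq\tfrac13\ \text{ for active outputs $k$},\qquad
\ell_h\leq\tfrac43\ \text{ for active inputs $h$}.
\end{equation}
It suffices to check that the three rules defining active ports preserve these
bounds. An output $k\in S$ has $\ell_k=0$. If an input $h$ crosses an output
$k$, then $\ell_h\leq1+\ell_k$ by \eqref{eq:ell} and nonnegativity; so
$\ell_k\leq\frac13$ implies $\ell_h\leq\frac43$. Finally, $\ell_h\leq\frac43$
implies $\ell_{\bar h}=\ell_h/4\leq\frac13$.

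An input $f\in S$ has $\ell_f=2$, so it is inactive by \eqref{eq:small}. In
every pentagon,
\[
\ell_{a'}+\ell_{b'}=1+\ell_m\geq1,
\]
so $a'$ and $b'$ are not both active. Lemma~\ref{lem:active} gives
$S\in\Delta(\cN)$.
\qed

\section{Proof of Lemma~\ref{lem:point}}
\label{sec:point}

Fix $S\in\Delta(\cN)$ and a parameter $t\in[0,\frac16]$. We first choose the
values that the functions $\ell_h$ are to take at the active ports.

\subsection{Values at the active ports}

Suppose that a number $x_k\in[0,\frac13]$ is given for every active output $k$.
Define $x_h$ for the active inputs, one pentagon at a time, by the table
\begin{equation}
\label{eq:table}
\begin{array}{c|ll}
\text{active outputs}&\multicolumn{2}{c}{\text{values at the active inputs}}\\
\hline
\{a'\}& x_a=x_{a'}&\\
\{b'\}& & x_b=x_{b'}\\
\{a',m\}& x_a=x_{a'}& x_b=1+x_m-x_{a'}\\
\{b',m\}& x_a=1+x_m-x_{b'}& x_b=x_{b'}\\
\{m\}& x_a=\frac12(1+x_m)+t\quad& x_b=\frac12(1+x_m)-t
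\end{array}
\end{equation}
By Lemma~\ref{lem:active}(b), the table covers every pentagon that has an
active port. All its values lie in $[0,\frac43]$. Hence the rule
\[
x_k\longmapsto
\begin{cases}
0&\text{if $k$ is free,}\\
x_{\bar k}/4&\text{otherwise}
\end{cases}
\]
is a continuous map from the cube of all choices $(x_k)$ to itself. Take
$(x_k)$ to be a fixed point of this map.

\subsection{The point $z$}

For $f\in F$, put
\[
z_f=
\begin{cases}
x_f&\text{if $f$ is active,}\\
2&\text{if $f\in S$,}\\
\frac43&\text{otherwise.}
\end{cases}
\]
The first two cases are disjoint by Lemma~\ref{lem:active}(a). We claim that, at
this point,
\begin{equation}
\label{eq:claim}
\begin{aligned}
\ell_h&=x_h&&\text{for every active port $h$,}\\
\ell_h&\geq\tfrac43&&\text{for every inactive input $h$,}\\
\ell_k&\geq\tfrac13&&\text{for every inactive output $k$.}
\end{aligned}
\end{equation}
The proof follows the recursion \eqref{eq:ell}. The claim holds for free inputs
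by the choice of $z$. If it holds for a non-free output $k$, then it holds for
$\bar k$, because $\ell_{\bar k}=4\ell_k$ and, in the active case,
$x_{\bar k}=4x_k$. It remains to prove it for an output $k$, assuming it for the
inputs that cross $k$.

\emph{Case 1: $k$ is active.} The inputs that cross $k$ are active, and
\eqref{eq:table} gives $\ell_k=x_k$.

\emph{Case 2: $k$ is inactive and is $a'$ or $b'$.} Let $h$ be the input that
crosses $k$, so that $\ell_k=\ell_h$. If $h$ is inactive, then
$\ell_h\geq\frac43$. If $h$ is active, then $m$ is active. In that case
\eqref{eq:table} gives $x_h\geq\frac12-\frac16=\frac13$ when $m$ is the only
active output, and $x_h\geq\frac23$ otherwise.

\emph{Case 3: $k=m$ is inactive.} If $a$ and $b$ were both active, then $a'$ and
$b'$ would both be active, contrary to Lemma~\ref{lem:active}(b). So one of
$\ell_a,\ell_b$ is at least $\frac43$, and the other is nonnegative. Thus
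$\ell_m\geq\frac13$.

This proves \eqref{eq:claim}. A free output $k$ therefore has $\ell_k=0$ if
$k\in S$, and $\ell_k>0$ otherwise. A free input $f$ has $z_f=2$ if $f\in S$,
and $z_f\leq\frac43$ otherwise. Hence $z\in P$ and $T(z)=S$.

If $m$ is the only active output of some pentagon, then
$\ell_a(z)-\ell_b(z)=2t$ in that pentagon. Different values of $t$ then give
different points.
\qed

\section{Proof of Theorem~\ref{th:equations}}

\subsection{Acyclicity and the $u$-equations}

Let $(u_h)$ be a positive solution. Along any trail, \eqref{eq:seam} and
\eqref{eq:pentagon} give
\[
u_{h_{s+1}}=1-u_{k_s}=u_{h_s}u_g<u_{h_s},
\]
where $g$ is the other port that crosses $k_s$. So the ports $h_s$ are distinct,
and $\cN$ is acyclic.

From now on let $\cN$ be acyclic. In any solution, $1-u_h$ is the product of the
$u_k$ over the two ports $k$ that cross $h$. If such a port $k$ is not free,
replace $u_k$ by $1-u_{\bar k}$ and repeat. The process stops, and it leaves one
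factor $u_j$ for each trail from $h$ to a free port $j$. For $h\in I$ this is
\eqref{eq:u}.

\subsection{Solutions near a vertex}

Let $F$ be a maximal face. By Theorem~\ref{th:explicit}, $F=Z\cap I$ for a state
$Z$, which we use to name the ports. For small $u_a$ and $u_b$, the five
equations \eqref{eq:pentagon} of a pentagon are solved by
\begin{equation}
\label{eq:outputs}
u_m=1-u_au_b,\qquad
u_{a'}=\frac{1-u_a}{1-u_au_b},\qquad
u_{b'}=\frac{1-u_b}{1-u_au_b}.
\end{equation}
With these expressions substituted, the seam equations become
\begin{equation}
\label{eq:feedback}
u_{\bar k}=
\begin{cases}
u_a\,u_{b'}&\text{if $k=a'$,}\\
u_b\,u_{a'}&\text{if $k=b'$,}\\
u_a\,u_b&\text{if $k=m$.}
\end{cases}
\end{equation}
This is a system in the values at the inputs, with one equation for each
non-free input. It holds when all these values are $0$. At that point, the
linear part of the right-hand side involves only inputs that feed $\bar k$. So
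the Jacobian matrix with respect to the non-free inputs is unitriangular in a
suitable order. By the implicit function theorem, all small values
$(u_f)_{f\in F}$ extend to a solution of $\cN$ that depends analytically on them
and is small at all inputs.

Suppose that all $u_f$ are small and positive. The factors $u_{a'}$ and $u_{b'}$
in \eqref{eq:feedback} are close to $1$. Induction along the feeding relation
then shows that the values at all inputs are positive. By \eqref{eq:outputs},
the values at the outputs lie in $(0,1)$. Thus $\cN$ has positive solutions.

Finally, consider the equations \eqref{eq:u} with $i\notin F$. Each such $i$ is
an output, so a descending trail leads to it from some $f\in F$. The monomial in
its equation is therefore divisible by $u_f$. At the point specified in the
theorem, the Jacobian matrix of these equations with respect to
$(u_i)_{i\notin F}$ is thus the identity. Hence \eqref{eq:u} has at most one
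nearby solution for each small $(u_f)_{f\in F}$. The free values of the solution
of $\cN$ found above provide one. This proves (2).
\qed

\section{Proof of Theorem~\ref{th:quivers}}

\subsection{The network of a sequence of moves}

Each $y_e$ is the monomial given by its $c$-vector, multiplied by a Laurent
monomial in $F$-polynomials \cite{FZ4}. The $c$-vectors are sign-coherent, and
the $F$-polynomials have constant term $1$ \cite{DWZ}. Therefore, as the initial
values tend to $0$, we have $u_e\to1$ if $e$ is green and $u_e\to0$ otherwise.

A commutation does not change the variables attached to its two steps, so we
may follow each step through the commutations. Now consider an expansion. Go
around its pentagonal face, forward along the three new steps and backward along
the two old ones. The five variables met in this way, or else their inverses,
satisfy the recurrence $Y_{j-1}Y_{j+1}=1+Y_j$ of type $A_2$, with
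$j\in\ZZ/5$. That recurrence gives
\[
\frac{Y_j}{1+Y_j}+\frac{Y_{j+2}}{1+Y_{j+2}}\cdot\frac{Y_{j+3}}{1+Y_{j+3}}=1 .
\]
So either the five functions $u_e$ along the cycle or the five functions $1-u_e$
satisfy \eqref{eq:pentagon}. The latter tend to $(0,0,0,1,1)$, which violates
\eqref{eq:pentagon}. Hence the former satisfy it.

Take one pentagon for each expansion, with these five values at its ports. A
step $e$ that is created by one expansion and removed by a later one gives two
ports, with values $u_e$ and $1-u_e$. Join them by a seam. We obtain a network
with a positive solution, whose free values are those listed in the theorem. If
there are $p$ expansions, they remove $2p$ steps, of which $n$ come from
$\mathbf s$. So there are $2p-n$ seams, and $n(\cN)=n$.
Theorems~\ref{th:polytope} and~\ref{th:equations} now give the first assertion.

\subsection{Dynkin quivers}

Let $Q$ be a bipartite Dynkin quiver with $n\geq2$, with root system $\Phi$ and
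Coxeter number $h$. We take $\mathbf s$ to mutate first one class of the
bipartition and then the other. We use four known facts.

\begin{enumerate}
\item Maximal green sequences correspond to the sequences $B_1,\dots,B_r$ of
indecomposable representations such that $\Hom(B_i,B_j)=0$ for $i<j$ and every
representation has a filtration $0=M_0\subseteq\dots\subseteq M_r$ in which
$M_i/M_{i-1}$ is a direct sum of copies of $B_i$ \cite{Ig}.

\item If also $\Hom(B_{i+1},B_i)=0$, then steps $i$ and $i+1$ admit a
commutation or an expansion. Indeed, they form a maximal chain in an interval of
torsion classes isomorphic to the lattice of torsion classes of the wide
subcategory generated by $B_i$ and $B_{i+1}$ \cite{AP}, and this subcategory has
type $A_1\times A_1$ or $A_2$.

\item The Auslander--Reiten quiver gives a total order on the indecomposables in
which $X\prec Y$ implies $\Hom(X,Y)=0=\Ext^1(Y,X)$. Up to commutations, the list
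of all indecomposables in this order is the maximal green sequence that mutates
the two classes alternately, in $h$ rounds (see \cite{Ke}). Followed by the
reverse of $\mathbf s$, it is a half-period of the $Y$-system of \cite{FZ}, and
its steps are indexed by the set $\Phi_{\geq-1}$ of almost positive roots.

\item Along this half-period, either the functions $u_e$ or the functions
$1-u_e$ are the coordinates of the positive cluster configuration space of type
$\Phi$. The points of $\{0,1\}^{\Phi_{\geq-1}}$ in the closure of that space are
exactly those whose set of zero coordinates is a cluster \cite{AHL}.
\end{enumerate}

Start from $\mathbf s$. As long as $B_{i+1}\prec B_i$ for some $i$, apply the
move provided by (2). An expansion increases the length, which is bounded, and a
commutation decreases the number of inversions. So we reach a sequence
$\mathbf g$ with $B_1\prec\dots\prec B_r$. By (3), the filtrations in (1) split.
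Hence every indecomposable occurs in $\mathbf g$, and $\mathbf g$ is the
sequence described in (3).

As the initial values tend to $0$, exactly $n$ of the functions $u_e$ along the
half-period tend to $0$, and more than $n$ tend to $1$. So the coordinates in
(4) are the $u_e$, and not the $1-u_e$.

Suppose that a step of $\mathbf s$ were never removed. Then two of these
coordinates would add up to $1$, and every cluster would contain exactly one of
two fixed roots $\gamma,\gamma'$. Exchanging either of them in a cluster would
produce the other, so all remaining roots would be compatible with both. But the
incompatibility graph on $\Phi_{\geq-1}$ has more than two vertices and is
connected: each positive root is incompatible with some negative simple root,
and the highest root with all of them. Thus $\mathbf g$ satisfies the hypothesis
of the theorem, and it gives a network $\cN$ with $I=\Phi_{\geq-1}$.

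The equations \eqref{eq:u} hold on the closure of the positive configuration
space. At the point corresponding to a cluster $C$, they force $(i\|j)=0$ for
all $i,j\in C$. So the cluster complex of $\Phi$ is a subcomplex of
$\Delta(\cN)$. Both are spheres of dimension $n-1$, by \cite{FZ} and
Theorem~\ref{th:polytope}. They are therefore equal.
\qed

\end{document}
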